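\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Alt}{\mathrm{Alt}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}

\begin{document}

\title{Subgroups of free groups: products of conjugates and the
undecidability of the congruence extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a finitely generated subgroup of a free group $F$. One says that
$H$ has the congruence extension property (CEP) if every normal subgroup of
$H$ is the intersection of $H$ with a normal subgroup of $F$. We show that no
algorithm decides whether $H$ has the CEP, even when $F$ has rank two and $H$
is malnormal of rank four. This answers a question recorded by Glebsky and
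Nevarez Nieto. We also find the exact complexity of the problem, which is
$\Pi^0_2$-complete. The proofs convert an arbitrary finite system of equations
with parameters into a subgroup of a free group. The subgroup has the CEP
precisely when the system can be solved over every group.

The undecidability passes to every non-elementary hyperbolic group. The
construction also gives a subgroup for which the CEP fails, although no
quotient with solvable word problem detects the failure.
\end{abstract}

\section{Statement of Results}\label{sec:statement}

Let $F$ be a free group of finite rank, and let $H$ be a subgroup given by a
finite list of generators. The classical questions about the position of $H$
in $F$ can be answered algorithmically. One can decide whether $H$ has finite
index, is normal or is a free factor \cite{stallings,km}, and Makanin's
algorithm \cite{makanin} decides whether it is a retract. One can also decide
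whether $H$ is \emph{malnormal}, that is, whether $H\cap f^{-1}Hf=1$ for all
$f\in F-H$ \cite{bmr}.

This paper concerns a property which generalises that of being a retract. Let
$H$ be a subgroup of a group $\Gamma$. A normal subgroup $N$ of $H$
\emph{extends} to $\Gamma$ if $N=H\cap M$ for some normal subgroup $M$ of
$\Gamma$. Equivalently,
\begin{equation}\label{eq:cep}
 H\cap\ncl{N}_\Gamma=N,
\end{equation}
where $\ncl{S}_\Gamma$ denotes the set of products of $\Gamma$-conjugates of
elements of $S^{\pm1}$. If every normal subgroup of $H$ extends, then $H$ has
the \emph{congruence extension property} (CEP) in $\Gamma$.

The notion goes back to B.~H.~Neumann \cite{neumann54}, and it underlies many
embedding theorems. For example, the free group $F_2$ of rank two has a free
subgroup of infinite rank with the CEP. It follows that every countable group
embeds in a two-generator group \cite{hnn}.

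We ask whether the CEP can be recognised from the generators of $H\le F$. The
question is recorded as open by Glebsky and Nevarez Nieto \cite{gn}. Our main
results answer it.

\begin{thm}\label{thm:1}
There is no algorithm which, given four elements of $F_2$, decides whether the
subgroup they generate has the CEP in $F_2$. This remains so when the four
elements are known to be a free basis of a malnormal subgroup.
\end{thm}

Recall that a set is $\Pi^0_2$ if it is defined by a condition
$\forall i\,\exists j\,C$ with $C$ decidable. It is \emph{$\Pi^0_2$-complete}
if, in addition, every $\Pi^0_2$ set reduces to it by a computable map.

\begin{thm}\label{thm:2}
The set of finite tuples in $F_2$ which generate a subgroup with the CEP is
$\Pi^0_2$-complete. It remains $\Pi^0_2$-complete when restricted to bases of
malnormal subgroups of a certain fixed rank.
\end{thm}

\begin{cor}\label{cor:1}
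Neither the tuples in $F_2$ which generate a subgroup with the CEP, nor those
which generate a subgroup without it, can be listed by an algorithm.
\end{cor}

Theorem~\ref{thm:1} is proved in Section~\ref{sec:undec}, and the subgroups
used there are explicit. Write $g^h=h^{-1}gh$ and $g^{-h}=h^{-1}g^{-1}h$. Let
$U=\langle x_1,x_2\mid r_1,\ldots,r_m\rangle$ be a group with unsolvable word
problem. In the free group on $x_1,x_2,b,t,z,z'$ and $4m$ further letters
$s_{ij}$, put
\begin{equation}\label{eq:T}
 T(x,s)=\prod_{i=1}^m
 r_i^{s_{i1}}\,r_i^{-s_{i2}}\,r_i^{s_{i3}}\,r_i^{-s_{i4}}.
\end{equation}
For a word $w$ in $x_1,x_2$, we show that the subgroup
\begin{equation}\label{eq:Hw}
 H_w=\big\langle\, x_1,\ x_2,\ (b\,b^t\,wT)^{z},\
 (b\,b^t\,b^{t^2}wT)^{z'}\,\big\rangle
\end{equation}
has the CEP if and only if $w=1$ in $U$. A standard embedding then transfers
$H_w$ to $F_2$. Theorem~\ref{thm:2} is proved in Section~\ref{sec:complexity},
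where the equation $w=1$ is replaced by a finite system with infinitely many
consequences.

The earlier results are of two kinds. Small cancellation theory gives
sufficient conditions for the CEP \cite{ls,olshanskii}, and the Dehn filling
theorem of Osin and of Groves and Manning \cite{osin,gm} shows that every
finitely generated malnormal subgroup of $F$ \emph{almost} has the CEP. This
means that (\ref{eq:cep}) holds for all $N$ which avoid a certain finite subset
of $H-\{1\}$. In the other direction, a decidable necessary condition is given
in \cite{gn}, along with further results on the almost CEP.
Theorem~\ref{thm:1} shows that the normal subgroups left out by the Dehn
filling theorem cannot be dealt with by any algorithm.

We do not settle whether the almost CEP is decidable, which is also asked in
\cite{gn}. Nor do we treat subgroups of rank two or three.

\subsection{Other ambient groups and restricted quotients}\label{sec:other}

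Theorem~\ref{thm:1} and Lemma~\ref{lem:trans} below give the following.

\begin{cor}\label{cor:2}
Let $\Gamma$ be a finitely generated group which has a free subgroup of rank
two with the CEP. Then no algorithm decides whether four given elements of
$\Gamma$ generate a subgroup with the CEP in $\Gamma$.
\end{cor}

The hypothesis holds whenever $\Gamma$ maps onto $F_2$, since $F_2$ is then a
retract of $\Gamma$. By a theorem of Olshanskii \cite{olshanskii}, it also
holds for every non-elementary hyperbolic group.

One might hope to test the CEP on tractable quotients of $H$, such as the
finite ones. Such a test is neither conclusive nor effective.

\begin{cor}\label{cor:3}
(i) There is a malnormal subgroup $H\le F_2$ of rank four, without the CEP,
such that a normal subgroup $N$ of $H$ extends to $F_2$ whenever $H/N$ has
solvable word problem.

(ii) No algorithm decides, for a finitely generated subgroup $H\le F_2$,
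whether all normal subgroups of finite index in $H$ extend to $F_2$.
\end{cor}

Corollary~\ref{cor:3} is proved together with Theorem~\ref{thm:1} in
Section~\ref{sec:proof1}.

\section{Undecidability of the CEP}\label{sec:undec}

A subgroup with free basis $h_1,\ldots,h_n$ has the CEP exactly when the
equations $h_i=g_i$ can be solved over every group, for every choice of the
right-hand sides (Section~\ref{sec:ext}). The difficulty in encoding other
equations is that we have no control over the $g_i$. Section~\ref{sec:example}
introduces a pair of words which removes this difficulty, and
Section~\ref{sec:systems} uses them to encode an arbitrary system. In
Section~\ref{sec:conj} we make a system conditional on finitely many relations
among its parameters. Theorem~\ref{thm:1} follows in Section~\ref{sec:proof1}.

An \emph{overgroup} of $G$ is a group containing $G$ as a subgroup. We use two
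standard facts \cite[Chapter~IV]{ls}. The factors of an amalgamated free
product embed in it. Two elements of $G$ of the same order, finite or infinite,
are conjugate in an overgroup of $G$, namely in an HNN extension \cite{hnn}.

\subsection{Extension of normal subgroups and of homomorphisms}\label{sec:ext}

\begin{lem}\label{lem:ext}
Let $H\le\Gamma$, and let $\phi:H\to G$ be a homomorphism. Then $\ker\phi$
extends to $\Gamma$ if and only if $\phi$ is the restriction of a homomorphism
from $\Gamma$ to an overgroup of $G$.
\end{lem}

\begin{proof}
If $\phi$ is the restriction of $\psi$, then $\ker\phi=H\cap\ker\psi$.
Conversely, suppose that $\ker\phi=H\cap M$ with $M$ normal in $\Gamma$. Then
$H/\ker\phi$ embeds in both $G$ and $\Gamma/M$. Form the free product of these
two groups amalgamated over $H/\ker\phi$. It is an overgroup of $G$, and the
natural map from $\Gamma$ to it restricts to $\phi$.
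\end{proof}

\begin{lem}\label{lem:trans}
Let $H\le E\le\Gamma$, where $E$ has the CEP in $\Gamma$. A normal subgroup $N$
of $H$ extends to $E$ if and only if it extends to $\Gamma$.
\end{lem}

\begin{proof}
The normal subgroups of $E$ are exactly the groups $E\cap M$ with $M$ normal in
$\Gamma$, and $H\cap(E\cap M)=H\cap M$.
\end{proof}

To pass to rank two, write $F_2=F(a,c)$ and put
\begin{equation}\label{eq:W}
 W_i=a\,c^{20i+1}\,a\,c^{20i+2}\cdots a\,c^{20i+20},\qquad i\ge0.
\end{equation}
Words of this kind are a familiar tool \cite[Section~V.10]{ls}. The properties
we need are checked in the Appendix.

\begin{prop}\label{prop:W}
(i) Let $G$ be a group, $I$ a set of nonnegative integers, and $g_i\in G$ for
$i\in I$. Then $G$ embeds naturally in
$(G*F_2)/\ncl{W_ig_i^{-1},\ i\in I}$.

(ii) For each $n\ge1$, the words $W_0,\ldots,W_{n-1}$ freely generate a
malnormal subgroup of $F_2$ with the CEP.
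\end{prop}

Suppose that $G=\langle g_i,\ i\in I\mid R\rangle$. Eliminating the $g_i$ in
part (i), we obtain an embedding
\begin{equation}\label{eq:twogen}
 G\hookrightarrow\langle a,c\mid r(W),\ r\in R\rangle,\qquad g_i\mapsto W_i,
\end{equation}
where $r(W)$ is the result of substituting $W_i$ for $g_i$ in $r$.

\subsection{An example}\label{sec:example}

Consider the words
\begin{equation}\label{eq:pq}
 p(b,t)=b\,b^t,\qquad q(b,t)=b\,b^t\,b^{t^2}.
\end{equation}
Their orders can be prescribed independently, and yet they cannot take the same
nontrivial value.

\begin{lem}\label{lem:pq}
(i) If $p(b,t)=q(b,t)$ for elements $b,t$ of a group, then
$p(b,t)=q(b,t)=1$.

(ii) Given $m,n\in\{1,2,\ldots\}\cup\{\infty\}$, there is a group $D_{m,n}$
with elements $b,t$ such that $p(b,t)$ has order $m$ and $q(b,t)$ has order
$n$.
\end{lem}

\begin{proof}
(i) The hypothesis says that $b^{t^2}=1$. Hence $b=1$.

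(ii) Write $\Zz_m=\Zz/m\Zz$ and $\Zz_\infty=\Zz$. The abelian group
$V=\Zz_m\oplus\Zz_m\oplus\Zz_n$ has the automorphism
\[
 \theta(\xi,\eta,\zeta)=(-\eta,\ \xi-\eta,\ -\zeta).
\]
Let $D_{m,n}=V\rtimes\langle t\rangle$, where $t$ has infinite order and
$v^t=\theta(v)$ for $v\in V$. Take $b=(1,0,1)$. Then $\theta b=(0,1,-1)$ and
$\theta^2b=(-1,-1,1)$, so that
\[
 p(b,t)=(1,1,0),\qquad q(b,t)=(0,0,1).
\]
These elements have orders $m$ and $n$.
\end{proof}

To see how the lemma is used, let $e$ be a power of a letter $x$, and consider
\[
 H=\big\langle\, x,\ (p\,e)^z,\ (q\,e)^{z'}\,\big\rangle\le F(x,b,t,z,z').
\]
Suppose first that $e=1$, and that values have been prescribed for the three
generators. Part (ii) gives $p$ and $q$ the right orders, and $z,z'$ then
conjugate them to the right values. So $H$ has the CEP. Suppose instead that
$e\ne1$. By part (i), a homomorphism of the ambient group which kills the last
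two generators also kills $e$. As the three generators are a free basis of $H$,
the CEP fails. The next subsection gives this argument in full, for a general
system.

\subsection{The subgroup associated with a system of equations}
\label{sec:systems}

Let $x=(x_1,\ldots,x_k)$ and $y$ be disjoint finite tuples of letters, called
\emph{parameters} and \emph{unknowns}. A \emph{system} $\Sigma$ is a finite
list of equations
\begin{equation}\label{eq:system}
 e_1(x,y)=1,\ \ldots,\ e_l(x,y)=1,
\end{equation}
where the $e_j$ are reduced words. Given a group $G$ and $g\in G^k$, we say
that $\Sigma(g)$ is \emph{solvable over $G$} if the equations $e_j(g,y)=1$ have
a common solution in an overgroup of $G$. We say that $\Sigma$ is
\emph{universally solvable} if this is so for all $G$ and all $g$.

Let $F_\Sigma$ be the free group on $x$, $y$ and new letters
$b_j,t_j,z_j,z_j'$, for $1\le j\le l$. Put
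\begin{equation}\label{eq:uv}
 u_j=\big(p(b_j,t_j)\,e_j\big)^{z_j},\qquad
 v_j=\big(q(b_j,t_j)\,e_j\big)^{z_j'},
\end{equation}
and let
\begin{equation}\label{eq:HSigma}
 H_\Sigma=\langle x_1,\ldots,x_k,\ u_1,v_1,\ldots,u_l,v_l\rangle\le F_\Sigma.
\end{equation}
The following is proved in the Appendix.

\begin{prop}\label{prop:free}
The subgroup $H_\Sigma$ is malnormal in $F_\Sigma$, and the $k+2l$ elements in
(\ref{eq:HSigma}) are a free basis of it.
\end{prop}

\begin{prop}\label{prop:transfer}
Let $\phi:H_\Sigma\to G$ be a homomorphism, and let $g=\phi(x)$.

(i) If $\Sigma(g)$ is solvable over $G$, then $\ker\phi$ extends to $F_\Sigma$.

(ii) If $\phi(u_j)=\phi(v_j)=1$ for all $j$, and $\ker\phi$ extends to
$F_\Sigma$, then $\Sigma(g)$ is solvable over $G$.

Consequently, $H_\Sigma$ has the CEP in $F_\Sigma$ if and only if $\Sigma$ is
universally solvable.
\end{prop}

\begin{proof}
(i) Let $\bar y$ be a solution of $\Sigma(g)$ in an overgroup $G_1$ of $G$. Let
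$m_j$ and $n_j$ be the orders of $\phi(u_j)$ and $\phi(v_j)$, and form
\[
 G_2=G_1\times D_{m_1,n_1}\times\cdots\times D_{m_l,n_l}.
\]
Let $\bar b_j,\bar t_j\in D_{m_j,n_j}$ be the elements given by
Lemma~\ref{lem:pq}(ii). In $G_2$, the elements $p(\bar b_j,\bar t_j)$ and
$\phi(u_j)$ have the same order, as do $q(\bar b_j,\bar t_j)$ and $\phi(v_j)$.
After $2l$ HNN extensions, we obtain an overgroup $G_3$ of $G_2$ with elements
$\bar z_j,\bar z_j'$ such that
\begin{equation}\label{eq:conjugate}
 p(\bar b_j,\bar t_j)^{\bar z_j}=\phi(u_j),\qquad
 q(\bar b_j,\bar t_j)^{\bar z_j'}=\phi(v_j).
\end{equation}
Define $\psi:F_\Sigma\to G_3$ by sending $x$ to $g$ and every other letter to
the corresponding barred element. Then $\psi(e_j)=e_j(g,\bar y)=1$. By
(\ref{eq:uv}) and (\ref{eq:conjugate}), $\psi$ agrees with $\phi$ on the
generators of $H_\Sigma$. Lemma~\ref{lem:ext} shows that $\ker\phi$ extends.

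(ii) By Lemma~\ref{lem:ext}, $\phi$ is the restriction of a homomorphism $\psi$
from $F_\Sigma$ to an overgroup of $G$. Since $\psi$ kills $u_j$ and $v_j$,
\[
 \psi(p(b_j,t_j))=\psi(e_j)^{-1}=\psi(q(b_j,t_j)).
\]
Lemma~\ref{lem:pq}(i) gives $\psi(e_j)=1$. As $\psi(x)=g$, the tuple $\psi(y)$
solves $\Sigma(g)$.

For the last assertion, suppose that $\Sigma$ is universally solvable. Part
(i), applied to the quotient maps of $H_\Sigma$, gives the CEP. Conversely,
suppose that $H_\Sigma$ has the CEP, and let $g\in G^k$. By
Proposition~\ref{prop:free}, there is a homomorphism $H_\Sigma\to G$ which
sends $x$ to $g$ and kills every $u_j$ and $v_j$. Part (ii) shows that
$\Sigma(g)$ is solvable over $G$.
\end{proof}

\subsection{Products of conjugates in overgroups}\label{sec:conj}

In a free group, a consequence of $r_1,\ldots,r_m$ may require arbitrarily many
conjugates of the $r_i^{\pm1}$. If the conjugators may be taken in an
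overgroup, a bounded number is enough. This is the classical device behind the
simplicity of algebraically closed groups \cite{hnn,neumann52}.

\begin{lem}\label{lem:four}
Let $r,h\in G$ with $r\ne1$. In some overgroup of $G$ there are elements
$s_1,\ldots,s_4$ such that $h=r^{s_1}r^{-s_2}r^{s_3}r^{-s_4}$.
\end{lem}

\begin{proof}
Let $\langle s\rangle$ be infinite cyclic. In $G*\langle s\rangle$, the
elements $\kappa=r\,r^{-s}$, $hs$ and $s^{-1}$ all have infinite order. Hence
an overgroup contains elements $\lambda,\mu$ with $\kappa^\lambda=hs$ and
$\kappa^\mu=s^{-1}$. Then
$h=\kappa^\lambda\kappa^\mu=r^{\lambda}r^{-s\lambda}r^{\mu}r^{-s\mu}$.
\end{proof}

Let $R=\{r_1,\ldots,r_m\}$ be a finite set of words in the parameters. We write
$R(g)=1$ if $r_i(g)=1$ for every $i$. Given the system (\ref{eq:system}), let
$\Sigma^R$ be the system
\begin{equation}\label{eq:conditional}
 e_j(x,y)\,T(x,s^{(j)})=1,\qquad 1\le j\le l,
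\end{equation}
with the left-hand sides freely reduced. Here $T$ is given by (\ref{eq:T}), and
the $s^{(j)}$ are disjoint tuples of $4m$ new unknowns.

\begin{prop}\label{prop:conditional}
Let $g\in G^k$. If $R(g)=1$, then $\Sigma^R(g)$ is solvable over $G$ if and
only if $\Sigma(g)$ is. Otherwise $\Sigma^R(g)$ is always solvable over $G$.
\end{prop}

\begin{proof}
If $R(g)=1$, then $T(g,s)=1$ for all values of $s$, which gives the first
claim.

Suppose that $r_i(g)\ne1$ for some $i$. Set $y=1$, and set equal to $1$ all the
unknowns which conjugate an $r_{i'}$ with $i'\ne i$. Then $T(g,s^{(j)})$
reduces to its $i$th group of four factors. By Lemma~\ref{lem:four}, this can
be made equal to $e_j(g,1)^{-1}$ in an overgroup. Doing so for
$j=1,\ldots,l$ in turn solves (\ref{eq:conditional}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

Let $U=\langle x_1,\ldots,x_k\mid R\rangle$ be a finitely presented group, and
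let $w$ be a word in $x$. Let $\Sigma$ be the single equation $w(x)=1$, with no
unknowns. Write $H_w\le F_U$ for the pair of groups associated with $\Sigma^R$
in Section~\ref{sec:systems}. The group $F_U$ is free of rank $k+4m+4$ and does
not depend on $w$. The subgroup $H_w$ has rank $k+2$, and for $k=2$ it is the
subgroup (\ref{eq:Hw}).

The system $\Sigma(g)$ is solvable exactly when $w(g)=1$. Thus
Propositions~\ref{prop:free}, \ref{prop:transfer} and~\ref{prop:conditional}
give the following two statements.
\begin{itemize}
\item[(A)] Let $\phi:H_w\to G$ be a homomorphism whose kernel does not extend
to $F_U$. Then $x\mapsto\phi(x)$ defines a homomorphism $U\to G$ which does not
kill $w$.
\item[(B)] Let $x\mapsto g$ define a homomorphism $U\to G$ which does not kill
$w$. Then the homomorphism $H_w\to G$ which sends $x$ to $g$ and kills
$u_1,v_1$ has a kernel which does not extend to $F_U$.
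\end{itemize}
In particular,
\begin{equation}\label{eq:criterion}
 H_w\ \text{has the CEP in}\ F_U\quad\Longleftrightarrow\quad
 w=1\ \text{in}\ U.
\end{equation}

Embed $F_U$ in $F_2$ by sending its basis to $W_0,W_1,\ldots$. By
Proposition~\ref{prop:W}(ii) and Lemma~\ref{lem:trans}, statements (A), (B) and
(\ref{eq:criterion}) hold with $F_2$ in place of $F_U$. A malnormal subgroup of
a malnormal subgroup is malnormal, so $H_w$ is malnormal in $F_2$. A basis of
$H_w$, written in $a$ and $c$, can be computed from $R$ and $w$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By the Novikov--Boone theorem \cite[Section~IV.7]{ls}, there is a finitely
presented group $U$ with unsolvable word problem. By (\ref{eq:twogen}), we may
take $k=2$. Then $H_w$ is a malnormal subgroup of $F_2$ of rank four. In view
of (\ref{eq:criterion}), an algorithm deciding the CEP for such subgroups would
solve the word problem in $U$.
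\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
(i) Miller \cite{miller} constructed a nontrivial finitely presented group $M$
all of whose nontrivial quotients have unsolvable word problem. Use
(\ref{eq:twogen}) to embed $M$ in a two-generator finitely presented group $U$,
and let $w$ represent a nontrivial element of $M$. By (\ref{eq:criterion}),
$H_w$ does not have the CEP.

Suppose that a normal subgroup $N$ of $H_w$ does not extend. By (A), $H_w/N$
contains a nontrivial quotient of $M$. This is a finitely generated subgroup
with unsolvable word problem, so $H_w/N$ has unsolvable word problem.

(ii) By (A) and (B), all normal subgroups of finite index in $H_w$ extend if
and only if $w$ is trivial in every finite quotient of $U$. Slobodskoi
\cite{slobodskoi} proved that no algorithm decides the latter condition from a
finite presentation of $U$ and the word $w$.
\end{proof}

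\section{Complexity of the CEP}\label{sec:complexity}

The condition $w=1$ in (\ref{eq:criterion}) is recursively enumerable, so the
subgroups $H_w$ do not suffice for Theorem~\ref{thm:2}. We first check in
Section~\ref{sec:upper} that the CEP is a $\Pi^0_2$ condition. In
Section~\ref{sec:infinite} we construct a finite system whose solvability is
equivalent to an infinite list of relations. Section~\ref{sec:proof2} applies
the results of Section~\ref{sec:undec} to this system.

We use Higman's embedding theorem \cite{higman}: a finitely generated group
with a recursively enumerable set of defining relations embeds in a finitely
presented group.

\subsection{Upper bound}\label{sec:upper}

\begin{lem}\label{lem:upper}
The finite tuples in $F_2$ which generate a subgroup with the CEP form a
$\Pi^0_2$ set.
\end{lem}

\begin{proof}
Each element of $\ncl{N}_{F_2}$ lies in $\ncl{S}_{F_2}$ for a finite subset $S$
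of $N$. Hence $H$ has the CEP if and only if
\[
 h\in\ncl{S}_{F_2}\quad\Longrightarrow\quad h\in\ncl{S}_H
\]
for all $h\in H$ and all finite $S\subset H$. Represent the elements of $H$ by
words in the given generators. The condition then says the following. For all
$h$ and $S$, and every expression of $h$ as a product of $F_2$-conjugates of
elements of $S^{\pm1}$, there exists such an expression with conjugators in
$H$. Whether a proposed expression equals $h$ is decided by free reduction.
\end{proof}

\subsection{A finite system with infinitely many consequences}
\label{sec:infinite}

Let $Q$ be the group of permutations of $\Zz$ generated by the shift
$\sigma:i\mapsto i+1$ and the $3$-cycle $\alpha=(0\ 1\ 2)$. The $3$-cycles
$(i\ \ i+1\ \ i+2)$ generate the simple group $\Alt$ of finitely supported even
permutations. Thus $Q=\Alt\rtimes\langle\sigma\rangle$. Let $\chi:Q\to\Zz$ be
the homomorphism with kernel $\Alt$ and $\chi(\sigma)=1$. The following facts
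are well known; the argument for (iii) goes back to \cite{neumann37}.

\begin{lem}\label{lem:Q}
(i) Every nontrivial normal subgroup of $Q$ is of the form $\chi^{-1}(n\Zz)$,
with $n\ge0$.

(ii) $Q$ has solvable word problem.

(iii) $Q$ is not finitely presented.
\end{lem}

\begin{proof}
(i) As $\Alt$ is simple, a normal subgroup either contains $\Alt$ or meets it
trivially. In the second case its elements commute with all $3$-cycles. They
therefore preserve every three-element subset of $\Zz$, and are trivial.

(ii) Each generator moves each point by at most $2$. Hence a word of length $L$
acts on the points at distance greater than $2L$ from $\{0,1,2\}$ as
translation by its exponent sum in $\sigma$. Only finitely many other points
need to be checked.

(iii) Let $\bar\sigma$ and $\bar\alpha$ be the permutations of $\Zz/n\Zz$ given
by the same formulae. While a word of length at most $L$ is applied, a point
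stays within an arc of $4L+1$ consecutive residues. For $n$ large compared with
$L$, this arc lifts to an interval of $\Zz$ on which $\sigma^{\pm1}$ and
$\alpha^{\pm1}$ cover $\bar\sigma^{\pm1}$ and $\bar\alpha^{\pm1}$. So
$\bar\sigma,\bar\alpha$ satisfy all relations of $Q$ of length at most $L$.
They do not commute. If $Q$ were finitely presented, it would therefore have a
finite nonabelian quotient, contrary to (i).
\end{proof}

By Lemma~\ref{lem:Q}(ii) and Higman's theorem, $Q$ is a subgroup of a finitely
presented group $P_0$. Embed $Q$ in $P=P_0\times\Zz$ by
$h\mapsto(h,\chi(h))$. Then
\[
 Q\cap(P_0\times n\Zz)=\chi^{-1}(n\Zz),
\]
so $Q$ has the CEP in $P$ by Lemma~\ref{lem:Q}(i). Fix a finite presentation
\begin{equation}\label{eq:P}
 P=\langle\, \sigma,\alpha,y\mid
 d_1(\sigma,\alpha,y),\ldots,d_l(\sigma,\alpha,y)\,\rangle
\end{equation}
whose generators include those of $Q$.

\begin{prop}\label{prop:Q}
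Let $g_1,g_2\in G$. The equations $d_j(g_1,g_2,y)=1$, $1\le j\le l$, are
solvable over $G$ if and only if $\sigma\mapsto g_1$, $\alpha\mapsto g_2$
defines a homomorphism $Q\to G$.
\end{prop}

\begin{proof}
A solution is the same thing as a homomorphism from $P$ to an overgroup of $G$
which sends $\sigma,\alpha$ to $g_1,g_2$. Any such homomorphism restricts to a
homomorphism $Q\to G$. Conversely, since $Q$ has the CEP in $P$,
Lemma~\ref{lem:ext} shows that every homomorphism $Q\to G$ arises in this way.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

\begin{proof}
Let $X_0,X_1,\ldots$ be the standard enumeration of the recursively enumerable
sets. The set of $n$ for which $X_n$ is infinite is $\Pi^0_2$-complete
\cite[Section~IV.3]{soare}. We reduce this set to the CEP.

Let $\rho_1,\rho_2,\ldots$ be a computable list of the words in $\sigma,\alpha$
which are trivial in $Q$. Put
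\begin{equation}\label{eq:Qn}
 Q_n=\langle\,\sigma_n,\alpha_n\mid
 \rho_i(\sigma_n,\alpha_n)\ \text{for all integers}\ 1\le i\le|X_n|\,\rangle.
\end{equation}
If $X_n$ is infinite, then $\sigma_n,\alpha_n$ satisfy all relations of $Q$. If
$X_n$ is finite they do not, since otherwise (\ref{eq:Qn}) would be a finite
presentation of $Q$.

The free product of all the $Q_n$ has a recursively enumerable set of defining
relations. By (\ref{eq:twogen}), it embeds in a two-generator group with a
recursively enumerable set of relations, by $\sigma_n\mapsto W_{2n}$ and
$\alpha_n\mapsto W_{2n+1}$. Higman's theorem and a second application of
(\ref{eq:twogen}) embed this group in a finitely presented group
\[
 U=\langle x_1,x_2\mid R\rangle.
\]
The last embedding is specified by two fixed words. We can therefore compute
from $n$ words $\sigma_n(x)$ and $\alpha_n(x)$ which represent the generators
of the copy of $Q_n$ in $U$.

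Let $\Sigma_n$ be the system
\begin{equation}\label{eq:Sigman}
 d_j\big(\sigma_n(x),\alpha_n(x),y\big)=1,\qquad 1\le j\le l,
\end{equation}
with $d_j$ as in (\ref{eq:P}). Let $K_n$ be the subgroup associated with
$\Sigma_n^R$ by (\ref{eq:HSigma}). Embed its ambient free group in $F_2$ by
Proposition~\ref{prop:W}(ii). Then $K_n$ is a malnormal subgroup of $F_2$, its
rank $2+2l$ is independent of $n$, and a basis of it can be computed from $n$.

The following statements are equivalent.
\begin{itemize}
\item[(a)] $K_n$ has the CEP in $F_2$.
\item[(b)] $\Sigma_n^R$ is universally solvable.
\item[(c)] $\Sigma_n(g)$ is solvable over $G$ for every $G$ and every
$g\in G^2$ with $R(g)=1$.
\item[(d)] The images of $\sigma_n(x),\alpha_n(x)$ under every homomorphism of
$U$ satisfy all relations of $Q$.
\item[(e)] $X_n$ is infinite.
\end{itemize}
Indeed, (a)$\Leftrightarrow$(b) follows from Proposition~\ref{prop:transfer}
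and Lemma~\ref{lem:trans}, (b)$\Leftrightarrow$(c) from
Proposition~\ref{prop:conditional}, and (c)$\Leftrightarrow$(d) from
Proposition~\ref{prop:Q}. Statement (d) holds if and only if it holds for the
identity map of $U$. Since $Q_n$ embeds in $U$, this is equivalent to (e) by
the remark after (\ref{eq:Qn}).

Together with Lemma~\ref{lem:upper}, the equivalence of (a) and (e) proves the
first assertion of the theorem. It also proves the second, with rank $2+2l$,
because it is decidable whether a tuple is a basis of a malnormal subgroup
\cite{bmr,km}.
\end{proof}

Corollary~\ref{cor:1} follows, since neither a $\Pi^0_2$-complete set nor its
complement is recursively enumerable.

\appendix

\section{Proof of Propositions~\ref{prop:W} and~\ref{prop:free}}

\subsection{Folded graphs}\label{sec:folded}

We use Stallings' description of subgroups of a free group $F$
\cite{stallings,km}. Let $\Delta$ be a finite connected graph with base vertex
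$o$, whose directed edges are labelled by basis letters of $F$. An edge
traversed backwards is read as the inverse letter. The graph is \emph{folded}
if no two edges with the same label have the same initial vertex or the same
terminal vertex. In this case, reading labels embeds $\pi_1(\Delta,o)$ in $F$.
Let $H$ be the image. The following criterion is standard \cite{km}.

\begin{lem}\label{lem:malnormal}
Suppose that $\Delta$ is folded, and that no nonempty cyclically reduced word
labels closed paths at two distinct vertices. Then $H$ is malnormal.
\end{lem}

\begin{proof}
The coset graph of $H$ is obtained from $\Delta$ by attaching trees. Let
$1\ne h\in H\cap f^{-1}Hf$, and write $h=s\,h_0\,s^{-1}$ with $h_0$ cyclically
reduced. Then $h_0$ labels closed paths at the vertices $Hs$ and $Hfs$. Being
cyclically reduced, these paths lie in $\Delta$. Hence $Hs=Hfs$, and $f\in H$.
\end{proof}

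Call a word a \emph{marker} if it labels at most one path in $\Delta$. The
inverse of a marker is a marker. In a folded graph, two paths with the same
label and different starting points are at different vertices at every step.
So if $h$ labels closed paths at two distinct vertices, no power of $h$
contains a marker as a subword.

\subsection{Proof of Proposition~\ref{prop:free}}

\begin{proof}
Start with a vertex $o$ carrying loops labelled $x_1,\ldots,x_k$. For each $j$,
add vertices $o_j$ and $o_j'$, with edges from them to $o$ labelled $z_j$ and
$z_j'$. At $o_j$ and $o_j'$ attach cycles labelled respectively
\[
 p(b_j,t_j)\,e_j=b_jt_j^{-1}b_jt_j\,e_j,\qquad
 q(b_j,t_j)\,e_j=b_jt_j^{-1}b_jt_j^{-1}b_jt_j^2\,e_j.
\]
Both words are cyclically reduced, since $e_j$ is a reduced word in other
letters. The resulting graph $\Delta$ is therefore folded. The evident basis of
$\pi_1(\Delta,o)$ is labelled by the elements in (\ref{eq:HSigma}), so these
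are a free basis of $H_\Sigma$.

The letters $z_j$ and $z_j'$ are markers. The letters $b_j$ and $t_j$ occur
only on the two cycles with index $j$. Inspection of these cycles shows that
$b_jt_je_jb_j$ is a marker, read on the first, and that $t_j^2$ is a marker,
read on the second.

Suppose that a nonempty cyclically reduced word $h$ labels closed paths at two
distinct vertices. Then $h$ contains no letter $z_j^{\pm1}$ or
$(z_j')^{\pm1}$. One of the two vertices differs from $o$, so the corresponding
path runs one or more times round one of the attached cycles. It follows that
$h^2$ contains a marker, which is a contradiction. By
Lemma~\ref{lem:malnormal}, $H_\Sigma$ is malnormal.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:W}}

\begin{proof}
(i) We use the following result \cite[Section~V.9]{ls}. If a symmetrised subset
of a free product satisfies the small cancellation condition $C'(1/6)$, then
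every free factor embeds in the quotient by its normal closure.

In $G*\langle a\rangle*\langle c\rangle$, each $W_ig_i^{-1}$ is cyclically
reduced of syllable length $40$ or $41$. Suppose that two members of the
symmetrised set generated by these elements have a common initial segment of
five syllables. Its three middle syllables are complete syllables of both, and
one of them is a power of $c$. The exponents in (\ref{eq:W}) are positive and
all different, so this syllable determines the relator, its sign and the
position in it. The two members also have the same first syllable, and so they
coincide. Thus every piece has at most four syllables. As $4<40/6$, the
condition $C'(1/6)$ holds.

(ii) By (i), any assignment of values in a group $G$ to $W_0,\ldots,W_{n-1}$ is
induced by a homomorphism from $F_2$ to an overgroup of $G$. Taking $G$ free
shows that these words are a free basis of the subgroup $E$ which they
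generate. Lemma~\ref{lem:ext} then shows that $E$ has the CEP.

The folded graph of $E$ consists of a tree and $n$ arcs. The tree is the union
of a path labelled $a\,c^{20n-19}$ leaving $o$ and a path labelled $c^{20n}$
entering $o$. The $i$th arc is labelled
\[
 a\,c^{20i+2}\,a\cdots a\,c^{20i+19}\,a.
\]
It starts on the first path, at the vertex reached by $a\,c^{20i+1}$, and ends
on the second, at distance $20i+20$ from $o$. Since the exponents in
(\ref{eq:W}) are all different, each word $a\,c^{20i+2}a$ is a marker. A
nontrivial cyclically reduced closed path cannot stay in the tree. Traversed
twice, it therefore crosses some arc from end to end, and its label then
contains a marker. By Lemma~\ref{lem:malnormal}, $E$ is malnormal.
\end{proof}

\end{document}
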